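\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\textbf{Extending the Van der Waals Equation of State\\ to Exact Liquid--Gas Coexistence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed-form equation of state that reproduces Guggenheim's laws for the gas density, the liquid density and the vapor pressure exactly. It obeys Maxwell's rule, is stable, has a virial expansion, and is analytic except at the critical point, where $\beta=1/3$, $\gamma=4/3$ and $\delta=5$. We then treat arbitrary coexistence data with Ising-type singularities. Two inequalities are shown to be necessary and sufficient for a given equation of state to be made exact for such data, with a prescribed scaling function, by a change confined to a band around the coexistence region. The limits of these results are discussed at the end.
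\end{abstract}

\section{INTRODUCTION}

Liquid--gas coexistence is now described by multiparameter reference equations \cite{TSW,Aitken} and by crossover equations with nonclassical critical exponents \cite{Kiselev,WSA,Neumaier}. Work also continues \cite{Cardoso,Biesheuvel} on the Van der Waals (VDW) equation and its variants. Tian and Gui \cite{TG} proposed
\begin{equation}
P=\frac{nk_BT}{1-bn}-\sigma Bn^{\sigma+1},\label{TG}
\end{equation}
where $n$ is the number density and $\sigma=1$ gives the VDW equation. They fitted the critical coefficient of argon, but concluded that no $\sigma$ gives its coexistence data.

In all these equations the coexistence curve is an output, which agrees with the data to the accuracy of a fit. Here we solve the inverse problem. Both coexisting densities and the vapor pressure are prescribed, and we construct a stable equation of state that has exactly this coexistence and no singularity other than the critical point.

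Part 2 gives a closed-form solution for data of Guggenheim's type (Result 1), a necessary and sufficient condition for correcting a given equation when the data are of Ising type (Result 2), and an analytic version of that correction (Result 3). Part 3 applies the closed form to argon and proves that no change of the attractive term of Eq.~(\ref{TG}) by a function of density could do the same (Result 4).

\section{Theory}

We measure $n$, $T$ and $P$ in units of their critical values. The ideal gas law is then $P=CTn$, where the critical coefficient $C=n_ck_BT_c/P_c$ may be any positive number. We work in a rectangle
\[
D=\{0\le n\le N,\ T_0\le T\le T_1\},\qquad 0<T_0<1<T_1 .
\]
The \emph{data} are continuous functions $n_1,n_2,P_s$ on $[T_0,1]$, with $P_s>0$, $n_1(1)=n_2(1)=1$, and $0<n_1<n_2<N$ for $T<1$. The \emph{dome} is the set $T<1$, $n_1<n<n_2$. The one-phase region $\Omega$ consists of all other states in $D$ with $n>0$, except the critical point $(1,1)$.

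Let $f(n,T)$ be the free energy per volume. With subscripts for partial derivatives,
\begin{equation}
P=nf_n-f,\qquad P_n=nf_{nn}.\label{P}
\end{equation}
``Smooth'' means $C^\infty$. We call $f$ \emph{exact} for the data if it has three properties.
\begin{itemize}
\item[(a)] $f=CTn\ln n+ng$, where $g$ is smooth on $D$ except at the critical point, and $f$ and $P$ are continuous there.
\item[(b)] For each $T<1$ there is a $\mu(T)$ such that $W=f-\mu n+P_s$ is nonnegative and vanishes exactly at $n_1$ and $n_2$.
\item[(c)] $f_{nn}>0$ and $f_{TT}<0$ on $\Omega$.
\end{itemize}
Property (a) gives the ideal gas limit and excludes false transitions along $T=1$ or $n=1$. Property (b) says that both phases have pressure $P_s$ and chemical potential $\mu$, which is Maxwell's rule, and that no third phase is as stable. Property (c) says that the compressibility and the heat capacity are positive.

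For the last inequality it is enough that $f_{TT}$ be bounded above on $\Omega$ near the critical point. Indeed, $f_{TT}/n=g_{TT}$ is then bounded above on all of $\Omega$, by (a) and compactness. For a large constant $K$ the replacement
\begin{equation}
f\longrightarrow f-KnT\ln T\label{K}
\end{equation}
makes $g_{TT}\le-1$ on $\Omega$. It leaves $P$ unchanged and preserves the other properties.

\medskip
We first write the equation of state in a form suited to these requirements. Suppose that $P_s$ extends to a positive smooth function on $[T_0,T_1]$. Take a function $y(n,T)\ge0$ with $y(0,T)=1$, and put
\begin{equation}
f=P_s(y-1)-CTn\ln\Big(1+\frac Yn\Big),\qquad Y=\frac{P_s\,y}{2CT}.\label{f}
\end{equation}
By Eq.~(\ref{P}) the pressure is
\begin{equation}
P=P_s\left[1+(ny_n-y)\,\frac{CTn+P_sy}{2CTn+P_sy}\right].\label{eos}
\end{equation}
Rearranging Eq.~(\ref{f}), using $0\le\ln(1+s)\le s$, and differentiating twice, we get in turn
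\begin{gather}
g=P_s\,\frac{y-1}{n}-CT\ln(n+Y),\label{g}\\
\tfrac12P_sy\le f+P_s\le P_sy,\label{bound}\\
f_{nn}=\frac{P_s}{2}\,\frac{n+2Y}{n+Y}\,y_{nn}+CT\,\frac{(Y-nY_n)^2}{n(n+Y)^2}.\label{fnn}
\end{gather}
At fixed $n$ and $T$, the quantity $f+P_s$ increases strictly from $0$ to $\infty$ with $y$. So every isotherm with property (b) can be written as Eq.~(\ref{eos}), and the subcritical VDW isotherms are a special case. The advantage of this form is that the ideal gas limit is built in. We only need a $y$ that vanishes on the coexistence curve and is convex in $n$ outside it.

Such a $y$ can be written down when the data have the form
\begin{equation}
n_{1,2}=d(T)\mp|\tau(T)|^\beta,\qquad 0<\beta<1.\label{data1}
\end{equation}
Here we assume that $d$, $\tau$ and $P_s>0$ are analytic on $[T_0,T_1]$, that $\tau$ has the sign of $T-1$, and that $\tau'(1)>0$. Put $x=n-d(T)$, and define $R>0$ and $y$ by
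\begin{equation}
\frac{x^2}{R^{2\beta}}+\frac{\tau^2}{R^2}=2,\qquad
y=\left(\frac{R+\tau}{R_0+\tau}\right)^2,\label{R}
\end{equation}
where $R_0(T)$ is the value of $R$ at $n=0$.

For $(x,\tau)\ne(0,0)$, the left side of the first equation falls from $\infty$ to $0$ with negative derivative in $R$. So $R$ is unique and analytic there. It is also homogeneous:
\begin{equation}
R(\lambda^\beta x,\lambda\tau)=\lambda R(x,\tau),\qquad\lambda>0.\label{hom}
\end{equation}
For $\tau<0$, comparison with the trial value $R=|\tau|$ shows that $R+\tau$ has the sign of $|x|-|\tau|^\beta$. Thus $R+\tau$ is negative in the dome, zero on the coexistence curve, and positive elsewhere. In particular $R_0+\tau>0$.

Since $y(0,T)=1$, both terms of Eq.~(\ref{g}) are analytic at $n=0$. Hence $g$ is analytic except at the critical point. At that point $y=O(R^2)$ and $y_n=O(R^{2-\beta})$, so $f$ and $P$ are continuous. This proves (a), and Eq.~(\ref{bound}) proves (b) with $\mu=0$.

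For (c) we show that $R_{xx}>0$. Let $x>0$ and $w=R^\beta$. Then
\[
x=w\,\phi(1/w),\qquad \phi(s)=(2-\tau^2s^{2/\beta})^{1/2},
\]
and $\phi$ is positive, nonincreasing and concave. With $s=1/w$ we have $dx/dw=\phi-s\phi'>0$ and $d^2x/dw^2=s^3\phi''\le0$. So $w_x>0$ and $w_{xx}\ge0$. Because $1/\beta>1$, the function $R=w^{1/\beta}$ has $R_{xx}>0$. The case $x<0$ follows by symmetry. At $x=0$, $\tau\ne0$, expansion of Eq.~(\ref{R}) gives $R_{xx}=R^{1-2\beta}/2>0$. Therefore
\begin{equation}
y_{nn}=\frac{2\,[R_x^2+(R+\tau)R_{xx}]}{(R_0+\tau)^2}>0\quad\text{on }\Omega,\label{ynn}
\end{equation}
since $R_x\neq0$ wherever $R+\tau=0$. Eq.~(\ref{fnn}) now gives $f_{nn}>0$ on $\Omega$.

In the sense of Eq.~(\ref{hom}), $(R+\tau)^2$ has degree $2$. A derivative in $\tau$ lowers the degree by $1$, and a derivative in $x$ lowers it by $\beta$. So $y_T$, $y_{TT}$ and $f_{TT}$ are bounded near the critical point, and Eq.~(\ref{K}) completes (c).

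The bracket in Eq.~(\ref{ynn}) has degree $2-2\beta$ and is positive on the compact set $R=1$, $R+\tau\ge0$. The last term of Eq.~(\ref{fnn}) is $O(R^{4-2\beta})$. Hence, on $\Omega$ near the critical point, $P_n$ lies between two positive multiples of $R^{2-2\beta}$. Now $R$ is of order $|T-1|$ on the critical isochore and on the coexistence curve, and of order $|n-1|^{1/\beta}$ on the critical isotherm. We have proved the following.

\medskip\noindent
\textbf{Result 1.} \textit{For all data of the form (\ref{data1}) and every $C>0$, Eqs.~(\ref{eos}) and (\ref{R}) give the pressure of an exact free energy. This pressure is analytic on $D$, including $n=0$, except at the critical point. There the heat capacity is bounded, $\gamma=\gamma'=2-2\beta$, and $\delta=2/\beta-1$.}

\medskip
Very close to the critical point, real data have further singular terms and the heat capacity diverges. To include these, fix $\alpha>0$ and $\beta>0$ with $\gamma=2-\alpha-2\beta>1$. The three-dimensional Ising exponents satisfy these conditions. Let $t=1-T$. We assume that the data are smooth for $T<1$ and that, for small $t$,
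\begin{equation}
\begin{gathered}
n_i=1+B_0t^\beta z_i(t),\qquad z_1=-1+\varepsilon_1(t),\qquad z_2=1+\varepsilon_2(t),\\
P_s=P_r(T)+At^{2-\alpha}\,[1+\varepsilon_0(t)].
\end{gathered}\label{data2}
\end{equation}
Here $A,B_0>0$, the function $P_r$ is smooth near $T=1$, and $t^k\varepsilon_j^{(k)}(t)\to0$ as $t\to0$ for $k=0,1,2$. This allows confluent corrections \cite{Wegner} and the terms $t^{2\beta}$ and $t^{1-\alpha}$ in the diameter \cite{KFO}.

For the rest of this Part, $\tau=T-1$ and $x=(n-1)/B_0$. A \emph{scaling function} is a function $F(x,\tau)$ on the set where $\tau\ge0$ or $|x|\ge|\tau|^\beta$, smooth up to the boundary except at the origin, such that
\begin{gather*}
F(\lambda^\beta x,\lambda\tau)=\lambda^{2-\alpha}F(x,\tau),\qquad F_{xx}>0,\qquad F_{\tau\tau}<0,\\
F(\pm1,-1)=-1,\qquad F_x(\pm1,-1)=0.
\end{gather*}
An example is the restricted linear model of Schofield, Litster and Ho \cite{SLH}. With $r>0$, $|\theta|\le1$ and $\kappa=(\gamma-2\beta)/[\gamma(1-2\beta)]>1$, it reads
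\begin{gather*}
\tau=r(1-\kappa\theta^2),\qquad x=r^\beta\theta,\qquad F_x=r^{\beta+\gamma}\theta(1-\theta^2),\\
F_\tau=\frac{\gamma\,r^{1-\alpha}}{2\alpha}\Big[(1-2\beta)\theta^2-\frac{\gamma-1}{(1-\alpha)\kappa}\Big],\\
F_{xx}=r^\gamma[1+(2\gamma\kappa-3)\theta^2]>0,\qquad
F_{\tau\tau}=-\frac{\gamma(\gamma-1)}{2\alpha\kappa}\,r^{-\alpha}<0.
\end{gather*}
At $\theta=\pm1$ we have $F_\tau>0$, because $(1-\alpha)(\gamma-2\beta)-\gamma(\gamma-1)=2\beta(1-2\beta)>0$. So $F=\tau F_\tau/(2-\alpha)<0$ there, and rescaling $x$ and $F$ gives our normalization. Below, $F$ may be any scaling function.

Let a reference equation $P^\circ(n,T)=CTn+O(n^2)$ be given, smooth on $D$. Choose $\eta>0$ and smooth curves $0<a_1(T)<a_2(T)<N$ with $a_1<n_1$ and $n_2<a_2$ for $T\le1$. They define a band
\[
\mathcal B=\{a_1<n<a_2,\ T<1+\eta\}
\]
around the dome. We assume that $P^\circ_n>0$ whenever $T>1$ or $n\notin(a_1,a_2)$, and we seek an exact $f$ with $P=P^\circ$ outside $\mathcal B$. Since $P$ must increase with $n$ in $\Omega$, a necessary condition is
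\begin{equation}
P^\circ(a_1(T),T)<P_s(T)<P^\circ(a_2(T),T),\qquad T_0\le T\le1.\label{cond}
\end{equation}
We show in three steps that it is sufficient.

\emph{Step 1: near the critical temperature.} For $|z|\ge1$ put $\omega(z)=F(z,-1)+1$. Then $\omega(\pm1)=\omega'(\pm1)=0$ and $\omega''>0$. Extend $\omega$ smoothly so that it is positive on $(-1,1)$. By homogeneity this extends $F$ smoothly to the plane without the origin.

Let $\chi_1,\chi_2$ be smooth functions, equal to $1$ near $-1$ and $+1$ respectively, and supported within distance $1/2$ of these points. For small $t>0$ put $z=x/t^\beta$ and
\begin{equation}
E=-t^{2-\alpha}\sum_{i=1}^2\chi_i(z)\big[\varepsilon_0+\omega(z_i)+\omega'(z_i)(z-z_i)\big].\label{E}
\end{equation}
Put $E=0$ for $t\le0$. Then $E$ vanishes near every point with $T=1$, $n\ne1$. So
\[
f^c=A(F+E)-P_r
\]
is smooth except at the critical point, where $f^c$ and $f^c_n$ are continuous.

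For $t>0$ write $f^c+P_s=At^{2-\alpha}\omega_{[t]}(z)$. As $t\to0$, the difference $\omega_{[t]}-\omega$ tends to zero uniformly with two derivatives, and it is independent of $z$ for $|z|\ge3/2$. For small $t$, Eq.~(\ref{E}) gives
\[
\omega_{[t]}(z_i)=\omega_{[t]}'(z_i)=0.
\]
Fix $h\in(0,1/2)$ such that $\omega''>0$ and $F_{\tau\tau}(z,-1)<0$ for $|z|\ge1-h$. For small $t$ we have $|z_i|>1-h$, $\omega_{[t]}''>0$ on $|z|\ge1-h$, and $\omega_{[t]}>0$ on $|z|\le1-h$. Hence there is an $\eta_1>0$ such that, for $|T-1|\le\eta_1$, the function $f^c$ satisfies (b) with $\mu=0$ and has $f^c_{nn}>0$ on $\Omega$.

The assumptions on the $\varepsilon_j$ give $E_{xx}=o(t^\gamma)$ and $E_{TT}=o(t^{-\alpha})$. On the part of the support of $E$ that lies in $\Omega$, $F_{xx}$ and $-F_{\tau\tau}$ are at least positive multiples of $t^\gamma$ and $t^{-\alpha}$. So, as the critical point is approached in $\Omega$,
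\begin{equation}
f^c_{nn}=AB_0^{-2}F_{xx}\,[1+o(1)],\qquad f^c_{TT}=AF_{\tau\tau}\,[1+o(1)]\to-\infty.\label{asym}
\end{equation}

\emph{Step 2: lower temperatures.} Take a smooth $\zeta(T)\in[0,1]$, equal to $0$ for $T\le1-\eta_1$ and to $1$ for $T\ge1-\eta_1/2$. Put
\[
f^*=\zeta f^c+(1-\zeta)\big[(n-n_1)^2(n-n_2)^2-P_s\big].
\]
The bracket satisfies (b) with $\mu=0$ and has a positive second derivative in $n$ on $\Omega$. Both properties survive convex combinations at fixed $T$. So $f^*$ has them for $T_0\le T\le1+\eta_1$. Let $P^*$ be its pressure.

\emph{Step 3: joining to the reference equation.} Put $n_1=n_2=1$ for $T>1$. By Eq.~(\ref{cond}) and continuity, there is a positive $\eta_2<\min(\eta,\eta_1,T_1-1)$ such that
\[
a_1<n_i<a_2,\qquad P^\circ(a_1,T)<P^*(n_i,T)<P^\circ(a_2,T)
\]
for $T_0\le T\le1+\eta_2$. At each such $T$, the densities $\nu\in(a_1,n_1)$ with $P^*(\nu,T)>P^\circ(a_1,T)$ form a nonempty interval. A density that belongs to it at one temperature also does so at nearby temperatures. A partition of unity in $T$ therefore gives a smooth choice $\nu_1(T)$.

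On $[a_1,\nu_1]$ put $s=(n-a_1)/(\nu_1-a_1)$. Take a smooth $\psi(s)\in[0,1]$, equal to $1$ near $s=0$ and to $0$ for $s\ge s_0$, where $s_0<1/2$. Define $P$ by $P(a_1,T)=P^\circ(a_1,T)$ and
\begin{equation}
P_n=\psi(s)P^\circ_n+\psi(1-s)P^*_n+\Lambda(T)\,[1-\psi(s)-\psi(1-s)].\label{join}
\end{equation}
The linear equation $P(\nu_1,T)=P^*(\nu_1,T)$ determines a smooth $\Lambda$. The required rise $P^*(\nu_1,T)-P^\circ(a_1,T)$ has a positive minimum over $T$, while the first two terms of Eq.~(\ref{join}) contribute only $O(s_0)$ to it. For small $s_0$, therefore, $\Lambda>0$. Also $P^\circ_n>0$ on the support of $\psi(s)$, by compactness. Thus $P_n>0$. Treat the liquid side in the same way, on an interval $[\nu_2,a_2]$.

Set $P=P^\circ$ outside $(a_1,a_2)$ and $f=f^*$ on $[\nu_1,\nu_2]$. Continue $f$ to all densities by integrating $(f/n)_n=P/n^2$. The pieces of $P$ agree near each junction, and $P=CTn+O(n^2)$, so (a) holds. Property (b) holds because $f=f^*$ on $[\nu_1,\nu_2]$ and $f$ is strictly convex on both sides of the dome.

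For $T>1$, both $f$ and a smooth free energy $f^\circ$ of $P^\circ$ have positive second derivatives in $n$. Pass from $f$ to $f^\circ$ with a smooth cutoff in $T$ that varies only inside $(1,1+\eta_2)$. The pressure outside $(a_1,a_2)$ remains $P^\circ$. Finally $f=f^c$ near the critical point, so Eq.~(\ref{asym}) allows us to apply Eq.~(\ref{K}). This completes the proof.

\medskip\noindent
\textbf{Result 2.} \textit{For data of the form (\ref{data2}), an exact free energy with $P=P^\circ$ outside $\mathcal B$ exists if and only if Eq.~(\ref{cond}) holds. It can then be chosen to satisfy Eq.~(\ref{asym}) for any prescribed scaling function $F$, and so to have the critical exponents of $F$.}

\medskip
For example, let $P^\circ$ be the VDW equation $CTn/(1-n/3)-9Cn^2/8$. Whenever $n_2<3$, the hypotheses and Eq.~(\ref{cond}) hold with $a_1$ small and $a_2<N<3$ close to $3$.

The cutoffs destroy analyticity, but it can be restored. Suppose that the data are analytic on $[T_0,1)$, and hence slightly below $T_0$ as well. Let $D'$ be an open rectangle slightly larger than $D$, with the critical point removed. We use two classical theorems.
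\begin{itemize}
\item If $D'=U\cup V$ with $U,V$ open, every analytic function on $U\cap V$ is the difference of an analytic function on $V$ and one on $U$. This is a case of Theorem B for real analytic manifolds \cite{Cartan}.
\item If $k$ is smooth and $e>0$ is continuous on $D'$, there is an analytic $\tilde k$ such that $\tilde k-k$ and its derivatives up to order two are pointwise smaller than $e$ in modulus \cite{Whitney}.
\end{itemize}
The coexistence curve $\Gamma$ is closed in $D'$. Take $U=D'\cap\{T<1,\ n>0\}$ and $V=D'\setminus\Gamma$. For the $f$ constructed above, $\mu=-KT\ln T$. So the functions
\[
q=(n-n_1)(n-n_2),\qquad G=\mu-P_s/n-CT\ln n
\]
are analytic on $U$, and $g-G=W/n$.

Write $\ln|q|=\ell_V-\ell_U$. Put $\rho=q\exp\ell_U$ on $U$ and $\rho=\pm\exp\ell_V$ on $V$, with the minus sign in the dome. Then $\rho$ is analytic on $D'$, vanishes to first order on $\Gamma$, and has no other zeros. Next write $G/\rho^2=k_V-k_U$. The function $g_0$, equal to $G+\rho^2k_U$ on $U$ and to $\rho^2k_V$ on $V$, is analytic on $D'$.

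Since $W$ has a double zero on $\Gamma$, we have $g=g_0+\rho^2k$ with $k$ smooth on $D\cap D'$. Extend $k$ smoothly to $D'$ and replace it by an analytic $\tilde k$. Then $g$ becomes analytic, and $f$ changes by $n\rho^2(\tilde k-k)$.

The function $W/\rho^2$ extends continuously and positively to the part of $D\cap D'$ with $T\le1$. The functions $nf_{nn}$ and $-g_{TT}$ are continuous and positive on the closure of $\Omega$ in $D'$. These sets are closed in $D'$, so a small enough $e$ preserves all three inequalities, and with them (b) and (c). If $e$ also decays fast enough at the critical point, (a) and Eq.~(\ref{asym}) are preserved. We conclude:

\medskip\noindent
\textbf{Result 3.} \textit{If the data of Result 2 are analytic for $T<1$ and Eq.~(\ref{cond}) holds, there is an exact free energy that satisfies Eq.~(\ref{asym}) and has $g$ analytic on $D$ except at the critical point. Outside $\mathcal B$ its pressure can be made uniformly as close to $P^\circ$ as desired.}

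\medskip
Several ideas used above are old. In 1965, Widom \cite{Widom} built a homogeneous equation of state around a given coexistence curve near the critical point. In 1967, Griffiths \cite{Griffiths} set out the convexity and analyticity that such an equation should have. The variable $R$ is a variant of Schofield's radial variable \cite{Schofield}. These works concern the critical region. What we add is the global form (\ref{f}), the explicit choice (\ref{R}), and the exact matching of complete coexistence data with a proof of stability.

\section{Discussion}

The test used in \cite{TG} is Guggenheim's description of argon-like fluids \cite{Gugg45,Gugg67}:
\begin{equation}
n_{1,2}=1+\tfrac34(1-T)\mp\tfrac74(1-T)^{1/3},\qquad P_s=\exp(5.29-5.31/T).\label{Gugg}
\end{equation}
With $u=(1-T)^{1/3}$ we have $4n_1=(u-1)(3u^2+3u-4)$, so $n_1>0$ for $0.564\le T\le1$. Result 1 therefore applies for any $T_0\ge0.564$ and any $T_1>1$. It does not require $P_s(1)=1$. The equation of state is Eq.~(\ref{eos}) with
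\begin{equation}
y=\left(\frac{\xi^{3/2}+\tau}{\xi_0^{3/2}+\tau}\right)^2,\qquad \tau=\frac{343}{64}(T-1),\label{argon}
\end{equation}
where $\xi$ is the only positive root of the cubic
\begin{equation}
2\xi^3=\Big(n-\frac{7-3T}{4}\Big)^2\xi^2+\tau^2
\end{equation}
and $\xi_0$ is its value at $n=0$. The exponents are $\beta=1/3$, $\gamma=4/3$ and $\delta=5$.

For comparison, the table in \cite{TG} for the preferred value $\sigma=0.7432$ gives gas and liquid pressures $0.5116$ and $0.7191$ at $T=0.9$, where $P_s=0.5434$. At $T=0.7$ it gives a negative liquid pressure. With Eq.~(\ref{argon}), both pressures equal $P_s$ at every temperature, and the chemical potentials are equal too.

One may ask whether a simpler equation would do. The negative conclusion of \cite{TG} rests on two values read from graphs, $\sigma=1.7050$ at $T=0.8$ and $\sigma=1.9190$ at $T=0.85$. These lie within $10^{-3}$ of $2/(n_2-1)=1.7044$ and $1.9188$, where the repulsive term of the liquid is infinite. They appear to mark poles rather than roots, so we give an independent proof, for an arbitrary attraction.

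Let $v=1/n$, $v_i=1/n_i$, and
\begin{equation}
P=\frac{CT}{v-b}-H(v),\label{lin}
\end{equation}
with $H$ continuous. Suppose that on some open interval in $(0.564,1)$ we have $v_2>b$ and this equation has the coexistence (\ref{Gugg}). Differentiating the equal-area rule $\int_{v_2}^{v_1}(P-P_s)\,dv=0$ gives Clapeyron's relation
\begin{equation}
P_s'(T)=\frac{C}{v_1-v_2}\ln\frac{v_1-b}{v_2-b}.\label{Clap}
\end{equation}
Both sides are analytic on the interval where $0.564<T<1$ and $v_2>b$. So the identity holds on all of that interval, which reaches up to $T=1$. Since $v_{1,2}=1\pm\frac74u+\frac{49}{16}u^2+O(u^3)$, the right side is
\[
\frac{C}{1-b}-\frac{49\,C\,(2-3b)}{48\,(1-b)^3}\,u^2+O(u^3).
\]
The left side is $P_s'(1)+O(u^3)$. Hence $b=2/3$. But $n_2$ reaches $3/2$ at a temperature between $0.97$ and $1$. There the right side of Eq.~(\ref{Clap}) diverges while the left side stays finite, a contradiction.

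\medskip\noindent
\textbf{Result 4.} \textit{No equation of the form (\ref{lin}), whatever $C$, $b$ and $H$ may be, has the coexistence (\ref{Gugg}) on any interval of temperatures. In particular Eq.~(\ref{TG}) fails for every $\sigma$.}

\medskip
Our results have limits. The coexistence data are an input, so their errors are reproduced too, and no intermolecular potential is derived. Eq.~(\ref{argon}) has no hard core, and we have not compared it with measurements away from saturation. Result 2 keeps the reference pressure outside the band, but leaves much freedom inside it. Result 3 is an existence statement. The constant $K$ secures the sign of the heat capacity, not its measured value.

In 1970, Joffe, Schroeder and Zudkevitch \cite{JSZ} matched the vapor pressure and the liquid density by letting two parameters depend on temperature. In 1975, Goodwin \cite{Goodwin} described a nonanalytic equation that passes through given saturation states, although this alone secures neither Maxwell's rule nor stability. In 2004, Gui \cite{Gui} came close to Guggenheim's densities with exponents that are nonsmooth fitted functions of temperature. The reference equation for argon \cite{TSW} is an accurate fit with 41 terms, and the crossover equations \cite{Kiselev,WSA,Neumaier} have nonclassical exponents, but neither kind is exact for prescribed data. We know of no earlier construction that is proved to combine all three prescribed coexistence functions with stability, the ideal gas limit, and analyticity away from a nonclassical critical point.

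\end{document}
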